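\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand*{\C}{\mathcal C}
\newcommand*{\II}{\mathbf{I}}
\newcommand*{\Id}{\operatorname{Id}}
\newcommand*{\kk}{\Bbbk}
\newcommand*{\Vect}{\mathbf{Vect}_{\kk}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\title[Braiding generalized Yetter-Drinfel$'$d modules]{A short proof of the
braiding theorem\\ for generalized Yetter-Drinfel$'$d modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed and Wagemann showed that Yetter-Drinfel$'$d modules over a braided system
carry solutions of the Yang-Baxter equation, under a technical condition on a
connecting morphism. We prove their theorem, in full generality, by a few lines
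of algebra. The two outer modules factor out of the Yang-Baxter equation. What
remains is a relation on the middle module alone, and this relation is the
technical condition composed with one action and one coaction. For vector
spaces, the same factorization gives a necessary and sufficient condition.
\end{abstract}

\keywords{Yang-Baxter equation, Yetter-Drinfel$'$d module, braided system,
symmetric monoidal category}
\subjclass[2010]{16T25, 16T05, 18D10}

\maketitle

\section{Introduction}

An endomorphism $\sigma$ of $X\otimes X$ is called a \textit{braiding} if it
solves the \textit{Yang-Baxter equation}
\begin{equation}\tag{YBE}
(\sigma\otimes X)\circ(X\otimes\sigma)\circ(\sigma\otimes X)
=(X\otimes\sigma)\circ(\sigma\otimes X)\circ(X\otimes\sigma).
\end{equation}
Here $X$ is an object of a strict monoidal category, the name of an object also
stands for its identity morphism, and $\sigma$ need not be invertible. Three
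well-known families of solutions look much alike.

\begin{description}
\item[Source 1] \textit{Yetter-Drinfel$'$d (YD) modules} over a Hopf
algebra~\cite{Yetter}, with
$m\otimes n\mapsto n_{(0)}\otimes m\ast n_{(1)}$. We write $\ast$ for actions,
and use Sweedler's notation for coactions and coproducts.
\item[Source 2] \textit{Shelves}, that is, sets with a self-distributive
operation~$\lhd$, with $(m,n)\mapsto(n,m\lhd n)$; see~\cite{Joyce}.
\item[Source 3] \textit{Representations of a crossed module of groups}
$\pi\colon K\to G$ \cite{Bantay}, with
$m\otimes n\mapsto n\otimes m\ast\pi(k)$ for $n$ of degree $k\in K$.
\end{description}

V.~Lebed and F.~Wagemann~\cite{LW} derived all three from one theorem. They
consider objects of a symmetric monoidal category on which a braided object~$A$
acts and a braided object~$C$ coacts, in a compatible way. Their main result
\cite[Theorem~1]{LW} says that the formula
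\[
m\otimes n\longmapsto n_{(0)}\otimes m\ast\pi(n_{(1)})
\]
defines a braiding whenever $\pi\colon C\to A$ satisfies a certain technical
condition. Their proof, the only one we know of, is graphical. Both sides of the
equation are drawn, the three coaction-action circuits are dragged down, and the
upper parts are cancelled using the YBE for the ambient symmetry. The lower
parts are then reshaped with the help of the axioms and matched with the
hypothesis. All three modules are carried through every move.

In Section~\ref{sec:YD} we prove the same statement (Theorem~\ref{thm:main}) by
first removing two of the modules. In the Yang-Baxter equation the first module
is only acted upon, and the third one only coacts. These operations can be
pulled out, and they yield the \textit{same} outer factors on the two sides:
\[
R_{23}R_{13}R_{12}=P\,U\,Q,\qquad R_{12}R_{13}R_{23}=P\,V\,Q.
\]
Here $U$ and $V$ are words of three letters that involve the middle module
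only, and the hypothesis compares them directly. No diagram has to be deformed;
the one rule of calculation is that morphisms applied to different tensor
factors commute. Section~\ref{sec:linear} shows that this argument loses
nothing. For vector spaces it gives the exact condition on~$\pi$
(Theorem~\ref{thm:linear}).

The following ingredients come from earlier work.
\begin{itemize}
\item The axioms play the same roles as in~\cite{LW}: the compatibility
condition is applied to the middle module, and the module and comodule axioms
absorb powers of the braidings of $A$ and~$C$. What we save is the three-module
manipulation around these steps.
\item Over a bialgebra, our relation between $U$ and $V$ becomes the
antipode-free YD condition (Example~\ref{ex:bialg}). It is classical that this
is the condition met when one tests the YBE; see \cite{Yetter,LR} and
\cite[Section~4.2]{KW}.
\item Naming tensor factors is R.~Penrose's abstract index
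notation~\cite{Penrose}; see \cite{Kissinger,Shulman} for general calculi of
this kind. We justify directly the little we need.
\end{itemize}
The only result we quote without proof is Mac~Lane's coherence theorem.

\section{Generalized Yetter-Drinfel$'$d modules}\label{sec:YD}

Throughout, $(\C,\otimes,\II,c)$ is a symmetric strict monoidal category. The
next two definitions are those of \cite{Lebed,LW}.

\begin{definition}[Braided systems]
A \emph{braided system} consists of objects $X_1,\ldots,X_n$ and morphisms
$\sigma_{i,j}\colon X_i\otimes X_j\to X_j\otimes X_i$, $i\le j$, such that for
all $i\le j\le k$
\begin{multline}\label{eqn:cYBE}\tag{cYBE}
(\sigma_{j,k}\otimes X_i)\circ(X_j\otimes\sigma_{i,k})\circ
(\sigma_{i,j}\otimes X_k)\\
=(X_k\otimes\sigma_{i,j})\circ(\sigma_{i,k}\otimes X_j)\circ
(X_i\otimes\sigma_{j,k}).
\end{multline}
\end{definition}

\begin{definition}[Generalized YD modules]
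Let $(C,A;\sigma_{C,C},\sigma_{A,A},\sigma_{C,A})$ be a braided system with two
objects. A \emph{YD module} over it is an object $M$ with morphisms
$\rho\colon M\otimes A\to M$ and $\delta\colon M\to M\otimes C$ obeying the
module, comodule, and compatibility axioms
\begin{align}
\rho\circ(\rho\otimes A)\circ(M\otimes\sigma_{A,A})
 &=\rho\circ(\rho\otimes A),\label{eqn:mod}\\
(M\otimes\sigma_{C,C})\circ(\delta\otimes C)\circ\delta
 &=(\delta\otimes C)\circ\delta,\label{eqn:comod}\\
(\rho\otimes C)\circ(M\otimes\sigma_{C,A})\circ(\delta\otimes A)
 &=\delta\circ\rho.\label{eqn:YD}
\end{align}
\end{definition}

A morphism $\pi\colon C\to A$ determines two morphisms
$C^{\otimes3}\to A^{\otimes3}$:
\begin{align*}
\Phi&=(c_{A,A}\otimes\pi)\circ(\pi\otimes\sigma_{C,A})\circ
      (c_{C,C}\otimes\pi),\\
\Psi&=(A\otimes\pi\otimes A)\circ(c_{C,A}\otimes\pi)\circ
      (C\otimes\pi\otimes C).
\end{align*}

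\begin{theorem}[The braiding theorem of Lebed and Wagemann]\label{thm:main}
Assume that
\begin{equation}\label{eqn:cond}
(A\otimes\sigma_{A,A}^{\alpha_1})\circ\Phi\circ
(C\otimes\sigma_{C,C}^{\gamma_1})
=(A\otimes\sigma_{A,A}^{\alpha_2})\circ\Psi\circ
(C\otimes\sigma_{C,C}^{\gamma_2})
\end{equation}
for some integers $\alpha_1,\alpha_2,\gamma_1,\gamma_2\ge0$. Then every family
of YD modules $(M_i,\rho_i,\delta_i)$ is a braided system for the morphisms
\begin{equation}\label{eqn:br}
\sigma_{i,j}=(M_j\otimes\rho_i)\circ(c_{M_i,M_j}\otimes\pi)\circ
(M_i\otimes\delta_j).
\end{equation}
\end{theorem}

\begin{notation}[Named factors]
By the coherence theorem \cite[Section~XI.1]{MacLane}, all composites of
symmetries that realize a given permutation of the factors of a tensor product
are equal. So we may give the factors distinct names, and identify products
that differ only in their order. A morphism $f$ with named inputs and outputs
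applies to any product containing its inputs: put these first and apply
$f\otimes\Id$. By the naturality of~$c$, the order of the other factors does not
matter. With this convention,
\begin{itemize}
\item the symmetry $c$, which merely reorders named factors, is the identity;
\item morphisms $f$ and $g$ involving disjoint sets of names commute, both
composites being $f\otimes g\otimes\Id$.
\end{itemize}
Modules keep their names under actions and coactions. Copies of $C$ are named
$x,y,z$, and copies of $A$ are named $w,a,b$. Such a name is written as an upper
index where the factor is produced, and as a lower index where it is consumed.
Thus $\delta^x$ produces $x$, $\pi^a_x$ turns $x$ into $a$, and $\rho_a$
consumes~$a$. Juxtaposition denotes composition, from right to left. A name
that is produced and then consumed can be changed at will.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
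Take three modules $L,M,N$ of the family, and name them $1,2,3$. Let $p$ be the
action on $L$, let $q$ be the coaction on $N$, and let $\rho,\delta$ be the
structure morphisms of~$M$. Put $r=\rho\circ(M\otimes\pi)$ and
$d=(M\otimes\pi)\circ\delta$. The three morphisms~\eqref{eqn:br} are then
\[
R_{12}=p_a\,d^a,\qquad R_{13}=p_a\,\pi^a_x\,q^x,\qquad R_{23}=r_x\,q^x,
\]
and \eqref{eqn:cYBE} reads $R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$.

\medskip
\noindent\textbf{1)} \textit{The outer modules factor out.} Move the letters
$p$ to the left and the letters $q$ to the right. They only pass letters with
which they share no name, so
\begin{equation}\label{eqn:factor}
\begin{aligned}
R_{23}R_{13}R_{12}&=(r_y\,q^y)(p_b\,\pi^b_z\,q^z)(p_a\,d^a)
 =p_b\,p_a\;(r_y\,\pi^b_z\,d^a)\;q^y q^z,\\
R_{12}R_{13}R_{23}&=(p_b\,d^b)(p_a\,\pi^a_y\,q^y)(r_z\,q^z)
 =p_b\,p_a\;(d^b\,\pi^a_y\,r_z)\;q^y q^z.
\end{aligned}
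\end{equation}
Write these as $PUQ$ and $PVQ$, where $P=p_bp_a$, $Q=q^yq^z$,
$U=r_y\pi^b_zd^a$, and $V=d^b\pi^a_yr_z$. Let $s$ be $\sigma_{A,A}$ applied to
the pair $(a,b)$, and let $t$ be $\sigma_{C,C}$ applied to the pair $(y,z)$, the
outputs being named in the same order as the inputs. Axiom~\eqref{eqn:mod} for
$L$ says that $Ps=P$, and axiom~\eqref{eqn:comod} for $N$ says that $tQ=Q$.
Hence it is enough to prove the following relation on $M$ alone:
\begin{equation}\label{eqn:one}
s^{\alpha_1}\,V\,t^{\gamma_1}=s^{\alpha_2}\,U\,t^{\gamma_2}.
\end{equation}

\noindent\textbf{2)} \textit{The relation on the middle module.} Put
$\theta=(A\otimes\pi)\circ\sigma_{C,A}\circ(C\otimes\pi)$. Composed with $\pi$
at both ends, axiom~\eqref{eqn:YD} becomes
$\rho_w\,\theta^{wb}_{xz}\,\delta^x=d^b\,r_z$. With inputs $(x,y,z)$ and outputs
$(w,a,b)$, the definitions of $\Phi$ and $\Psi$ read
$\Phi=\pi^a_y\,\theta^{wb}_{xz}$ and $\Psi=\pi^w_y\,\pi^b_z\,\pi^a_x$. Therefore
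\begin{equation}\label{eqn:middle}
\rho_w\,\Phi\,\delta^x=\pi^a_y\,d^b\,r_z=V,\qquad
\rho_w\,\Psi\,\delta^x=r_y\,\pi^b_z\,d^a=U.
\end{equation}
Hypothesis~\eqref{eqn:cond} is
$s^{\alpha_1}\Phi\,t^{\gamma_1}=s^{\alpha_2}\Psi\,t^{\gamma_2}$. Multiply it by
$\rho_w$ on the left and by $\delta^x$ on the right. Since $\rho_w$ commutes
with $s$, and $\delta^x$ with $t$, the result is~\eqref{eqn:one}.
\end{proof}

\begin{remark}[What the proof uses]\label{rmk:used}
We needed \eqref{eqn:mod} for $L$ only, \eqref{eqn:YD} for $M$ only, and
\eqref{eqn:comod} for $N$ only. The equations \eqref{eqn:cYBE} for the system
$(C,A)$ were never used. Moreover, Step~1 does not mention $\sigma_{C,A}$. It
shows that objects satisfying \eqref{eqn:mod}, \eqref{eqn:comod}, and
\eqref{eqn:one} form a braided system, even when no $\sigma_{C,A}$ is given.
\end{remark}

To see what \eqref{eqn:one} means in familiar cases, note that in the category
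$\Vect$ of vector spaces over a field~$\kk$
\begin{align*}
U(m\otimes y\otimes z)&=m_{(0)}\ast\pi(y)\otimes\pi(m_{(1)})\otimes\pi(z),\\
V(m\otimes y\otimes z)&=(m\ast\pi(z))_{(0)}\otimes\pi(y)\otimes
\pi\big((m\ast\pi(z))_{(1)}\big),
\end{align*}
and similarly for sets.

\begin{example}[Bialgebras]\label{ex:bialg}
Let $A=C=H$ be a bialgebra and $\pi=\Id_H$. Take
$\sigma_{A,A}(g\otimes h)=1\otimes gh$ and
$\sigma_{C,C}(g\otimes h)=\varepsilon(g)\Delta(h)$. Ordinary modules and
comodules satisfy \eqref{eqn:mod} and~\eqref{eqn:comod}. With all exponents
equal to~$1$, relation~\eqref{eqn:one} is the usual YD condition
\[
(m\ast h_{(2)})_{(0)}\otimes h_{(1)}(m\ast h_{(2)})_{(1)}
=m_{(0)}\ast h_{(1)}\otimes m_{(1)}h_{(2)}.
\]
So Step~1 alone yields Source~1, and no antipode is required.
\end{example}

\begin{example}[Shelves]
Let $A$ be a shelf, $C$ a set, and $\pi\colon C\to A$ a map. Take
$\sigma_{A,A}(a,b)=(b,a\lhd b)$ and $\sigma_{C,C}(y,z)=(z,z)$. Let $M$ be a set
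with an action satisfying~\eqref{eqn:mod} and a grading $gr\colon M\to C$. The
coaction $m\mapsto(m,gr(m))$ satisfies~\eqref{eqn:comod}. With $\alpha_1=0$ and
the other exponents equal to~$1$, relation~\eqref{eqn:one} becomes
\[
\pi\big(gr(m\ast\pi(z))\big)=\pi(gr(m))\lhd\pi(z).
\]
For $M=C=A$, $\pi=gr=\Id$, and ${\ast}={\lhd}$, this is a tautology and gives
Source~2. For the set-theoretic representations of a crossed module of shelves
studied in \cite[Section~3]{LW}, it is the equivariance of $gr$ and~$\pi$.
\end{example}

\section{Linear aspects}\label{sec:linear}

This section is not needed for Theorem~\ref{thm:main}. Formulas
\eqref{eqn:factor} and~\eqref{eqn:middle} were obtained without
hypothesis~\eqref{eqn:cond}. For any three YD modules in $\Vect$ they give
\begin{equation}\label{eqn:defect}
R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}=P\,\rho_w\,(\Phi-\Psi)\,\delta^x\,Q,
\end{equation}
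from which one can read off exactly what is required of~$\pi$.

\begin{theorem}[The exact condition on the connecting map]\label{thm:linear}
Let $(C,A)$ be a braided system in $\Vect$ and $\pi\colon C\to A$ a linear map.
Put $K=\ker(\sigma_{C,C}-\Id)$ and $J=\operatorname{im}(\sigma_{A,A}-\Id)$. The
maps~\eqref{eqn:br} make every family of YD modules a braided system if and
only if
\begin{equation}\label{eqn:exact}
(\Phi-\Psi)(C\otimes K)\subseteq A\otimes J.
\end{equation}
If $\sigma_{A,A}$ and $\sigma_{C,C}$ are idempotent, then \eqref{eqn:exact} is
equivalent to \eqref{eqn:cond} with all exponents equal to~$1$.
\end{theorem}

\begin{proof}
The map $Q$ takes values in $N\otimes K$, and $P$ vanishes on $L\otimes J$. So
\eqref{eqn:exact} makes \eqref{eqn:defect} vanish.

For the converse we use three test modules. Below, $u\in C$, $v,v'\in A$,
$\kappa\in K$, and structure maps are zero on all summands not mentioned.
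\begin{itemize}
\item $L=\kk\oplus A\oplus(A\otimes A)/J$, with $1\ast v=v$ and
$v\ast v'=v\otimes v'+J$, and with zero coaction.
\item $N=\kk\oplus C\oplus K$, with $\delta(u)=1\otimes u$ and
$\delta(\kappa)=\kappa\in C\otimes C\subseteq N\otimes C$, and with zero action.
\item $M=\kk\oplus C\oplus A\oplus(C\otimes A)$, with $1\ast v=v$,
$u\ast v=u\otimes v$, $\delta(u)=1\otimes u$, and
$\delta(u\otimes v)=\sigma_{C,A}(u\otimes v)\in A\otimes C\subseteq M\otimes C$.
\end{itemize}
For $L$ and $N$, the only axiom with a non-zero side holds by the definition of
$J$ and $K$ respectively. On $M$, acting twice or coacting twice gives zero,
whence \eqref{eqn:mod} and~\eqref{eqn:comod}. Both sides of \eqref{eqn:YD}
equal $\sigma_{C,A}$ on the summand $C\otimes A$ of $M\otimes A$, and vanish on
the other three summands. Thus $L,M,N$ are YD modules. Now \eqref{eqn:defect}
sends $1\otimes u\otimes\kappa\in L\otimes M\otimes N$ to the class of
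$(\Phi-\Psi)(u\otimes\kappa)$ in
\[
\kk\otimes A\otimes\big((A\otimes A)/J\big)\subseteq N\otimes M\otimes L.
\]
So \eqref{eqn:cYBE} for this triple implies~\eqref{eqn:exact}.

Finally, for idempotent braidings one has $K=\operatorname{im}\sigma_{C,C}$ and
$J=\ker\sigma_{A,A}$, so \eqref{eqn:exact} says that
$(A\otimes\sigma_{A,A})\circ(\Phi-\Psi)\circ(C\otimes\sigma_{C,C})=0$.
\end{proof}

\begin{remark}
The braidings attached to an algebra and to a coalgebra by the formulas of
Example~\ref{ex:bialg} are idempotent. In that setting the technical condition
of~\cite{LW} is therefore necessary as well as sufficient. This concerns the
class of all generalized YD modules: our test modules need not be unital or
counital.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bantay}
P.~Bantay.
\newblock Characters of crossed modules and premodular categories.
\newblock In {\em Moonshine: the first quarter century and beyond}, London
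Math. Soc. Lecture Note Ser. 372, pages 1--11. Cambridge Univ. Press, 2010.

\bibitem{Joyce}
D.~Joyce.
\newblock A classifying invariant of knots, the knot quandle.
\newblock {\em J. Pure Appl. Algebra}, 23(1):37--65, 1982.

\bibitem{Kissinger}
A.~Kissinger.
\newblock Abstract tensor systems as monoidal categories.
\newblock arXiv:1308.3586, 2013.

\bibitem{KW}
U.~Kr\"ahmer and F.~Wagemann.
\newblock Racks, Leibniz algebras and Yetter-Drinfel$'$d modules.
\newblock arXiv:1403.4148, 2014.

\bibitem{LR}
L.~A. Lambe and D.~E. Radford.
\newblock Algebraic aspects of the quantum Yang-Baxter equation.
\newblock {\em J. Algebra}, 154(1):228--288, 1993.

\bibitem{Lebed}
V.~Lebed.
\newblock Braided systems: a unified treatment of algebraic structures with
several operations.
\newblock arXiv:1305.0944, 2013.

\bibitem{LW}
V.~Lebed and F.~Wagemann.
\newblock Representations of crossed modules and other generalized
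Yetter-Drinfel$'$d modules.
\newblock arXiv:1509.03497, 2015.

\bibitem{MacLane}
S.~Mac~Lane.
\newblock {\em Categories for the working mathematician}.
\newblock Graduate Texts in Mathematics 5. Springer, second edition, 1998.

\bibitem{Penrose}
R.~Penrose.
\newblock Applications of negative dimensional tensors.
\newblock In {\em Combinatorial mathematics and its applications}, pages
221--244. Academic Press, 1971.

\bibitem{Shulman}
M.~Shulman.
\newblock A practical type theory for symmetric monoidal categories.
\newblock arXiv:1911.00818, 2019.

\bibitem{Yetter}
D.~N. Yetter.
\newblock Quantum groups and representations of monoidal categories.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 108(2):261--290, 1990.

\end{thebibliography}
\end{document}
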